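\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iga}{\int_\Gamma}
\newcommand{\fhi}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{On the Cahn-Hilliard-Darcy system with mass source\\ and arbitrary singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
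We consider a Cahn-Hilliard-Darcy system in two and three dimensions, with a mass source and with flow through the boundary. For a source vanishing at the pure states, Schimperna constructed global weak solutions when the potential is $-\ln(1-\fhi^2)$. The Flory-Huggins case was left open, because the energy then does not keep the mean of $\fhi$ away from $\pm1$. We prove that the mean cannot reach $\pm1$ in finite time, whatever the convex potential confining $\fhi$ to $[-1,1]$. Global weak solutions therefore exist for all such potentials, with no smoothness, symmetry or growth condition, and for every initial datum of finite energy that is not a pure state. The result covers more general sources and, for autonomous Lipschitz ones, holds under the optimal sign condition.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35D30, 35K61, 35Q35, 76D27, 92C30.

\section{Introduction}

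Let $\Omega\subset\RR^d$, $d=2,3$, be a smooth bounded domain with boundary $\Gamma$. This paper is concerned with the system
\begin{align}
\label{phase} &\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu+R(x,t,\fhi),\\
\label{mu} &\mu=-\Delta\fhi+\xi+\pi(\fhi),\qquad \xi\in\partial F(\fhi),\\
\label{div} &\dive\vu=S(x,t,\fhi),\\
\label{darcy} &\vu=-\nabla p+\mu\nabla\fhi,\\
\label{bound} &\dn\mu=\dn\fhi=p=0\quad\text{on }\Gamma.
\end{align}
The order parameter $\fhi$ describes a binary mixture, for instance of healthy and tumor cells, with pure states $\fhi=\pm1$. The other unknowns are the chemical potential $\mu$, the velocity $\vu$ and the pressure $p$. Our main example is the model of Schimperna \cite{Sch}, where
\begin{equation}\label{model}
S=-(1+\fhi)\gamma(x,t,\fhi),\qquad R=(1-\fhi)S,\qquad \pi(\fhi)=-\lambda\fhi,
\end{equation}
with $\lambda\ge0$ and $\gamma$ bounded and of arbitrary sign. The convex function $F$ is infinite outside $[-1,1]$. The usual choices are the indicator function of $[-1,1]$ (double obstacle) and the Flory-Huggins potential
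\begin{equation}\label{log}
F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r).
\end{equation}

To estimate $\mu$ one has to know that the spatial mean $\fhi_\Omega$ stays away from $\pm1$. The mass balance formally reads
\begin{equation}\label{massin}
\ddt\io\fhi=\io(R+S\fhi)-\iga\fhi\,\vu\cdot\bn ,
\end{equation}
and the last term has no sign. Thus the flow might expel one phase completely in finite time. Three ways of preventing this are known.
\begin{enumerate}
\item[{\bf (A)}] One can change the boundary conditions. In \cite{FLRS,GLRS} the total flux $\dn\mu-\fhi\,\vu\cdot\bn$ is set to zero, which removes the boundary term. In \cite{CGSS}, for a Brinkman model with general potentials, a Dirichlet condition on $\mu$ makes the control of the mean unnecessary.
\item[{\bf (B)}] One can use a strictly repelling source. Ebenbeck and Lam \cite{EL} treat the conditions \eqref{bound} with the logarithmic and obstacle potentials, in a model that also contains a nutrient. In our notation they assume $R<0$ at $\fhi=1$ and $R>0$ at $\fhi=-1$, which excludes \eqref{model}.
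\item[{\bf (C)}] One can change the potential. In \cite[Theorem~2.1]{Sch}, global weak solutions of \eqref{phase}-\eqref{model} are obtained for the ``strongly separating'' potential $F(r)=-\ln(1-r^2)$. The mean is then controlled by the energy and Jensen's inequality.
\end{enumerate}
As discussed in \cite[Secs.~1 and 4.3]{Sch}, the last argument fails for \eqref{log}, and the possibility was left open that the model is then ill-posed. We are not aware of a later result deciding this question.

We show that none of these modifications is needed. System \eqref{phase}-\eqref{model} has global weak solutions, in the regularity class of \cite{Sch}, for {\sl every} convex singular potential. Moreover, no solution satisfying the energy inequality can reach a pure state in finite time.

There are two difficulties. The first is to bound the energy when nothing is known about the growth of $F$. We prove an Osgood-type inequality near each pure state, and show that the solution cannot travel from one to the other at high energy. The second, and main, difficulty is to exclude $\fhi_\Omega\to1$ when $F(1)<\infty$. Here we compare the energy with that of the pure state. An approach from below is ruled out by an energy barrier if $F'$ is unbounded near $1$, and by a comparison of $L^2$ and $L^1$ norms, in the spirit of Nash \cite{Na}, if it is bounded. An approach from above would dissipate more energy than is available. This last fact follows from an interpolation estimate with an explicit constant and Hardy's inequality.

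The results are stated in Section~\ref{sec:main}. Section~\ref{sec:energy} contains the energy estimate and Section~\ref{sec:mean} the control of the mean. In Section~\ref{sec:appro} we construct the solutions and discuss the sharpness of the assumptions.

\section{Assumptions and main results}\label{sec:main}

Let $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $y_\Omega$ for the mean of $y$, and $y^\pm=\max\{\pm y,0\}$. We set $V=H^1(\Omega)$, $V_0=H^1_0(\Omega)$, normed by $\|\nabla\cdot\|$, and $H^2_{\bn}=\{y\in H^2(\Omega):\dn y=0\}$. All embeddings that we use hold for both $d=2$ and $d=3$. The letter $c$ denotes constants independent of time.

On the potential we only assume that $\pi\in C^1([-1,1])$ and
\begin{equation}\label{hpF}
\begin{gathered}
F:\RR\to(-\infty,+\infty]\ \text{ is convex and lower semicontinuous,}\\
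(-1,1)\subset\{F<\infty\}\subset[-1,1].
\end{gathered}
\end{equation}
Adding a quadratic polynomial to $F$ and subtracting its derivative from $\pi$ does not change the system. We therefore always normalize $F$ so that $F(0)=0$ and $F(r)\ge r^2$. We denote by $f$ the right derivative of $F$ on $(-1,1)$. Note that the range of $\partial F$ is $\RR$.

The sources $R,S:\Omega\times(0,T)\times[-1,1]\to\RR$ are bounded, measurable in $(x,t)$ and continuous in $r$. They are extended by zero for $t\ge T$. For some $c_0>0$ we require
\begin{equation}\label{hpR}
-c_0(1+r)\le R(x,t,r)\le c_0(1-r).
\end{equation}
If $\sigma\in\{-1,1\}$ is an endpoint of obstacle type, that is, $\partial F(\sigma)\ne\emptyset$, we also require that for some measurable $\rho_\sigma\ge0$
\begin{equation}\label{hpR2}
\rho_\sigma(t)-c_0|\sigma-r|\le-\sigma R(x,t,r)\le c_0\big(\rho_\sigma(t)+|\sigma-r|\big).
\end{equation}
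This second condition is void for \eqref{log}. The model \eqref{model} satisfies both conditions, with $\rho_\sigma=0$, for every bounded Carath\'eodory function $\gamma$. Finally, the initial datum satisfies
\begin{equation}\label{hp0}
\fhi_0\in V,\qquad F(\fhi_0)\in L^1(\Omega),\qquad (\fhi_0)_\Omega\in(-1,1).
\end{equation}
The last requirement excludes only $\fhi_0\equiv1$ and $\fhi_0\equiv-1$.

A {\sl weak solution} on $[0,T]$ is a quintuple $(\fhi,\xi,\mu,p,\vu)$ with $\fhi(0)=\fhi_0$ and
\begin{equation}\label{rego}
\begin{gathered}
\fhi\in H^1(0,T;V'+L^1(\Omega))\cap L^\infty(0,T;V)\cap L^4(0,T;H^2_{\bn})\cap L^2(0,T;W^{2,6}(\Omega)),\\
\xi\in L^2(0,T;L^6(\Omega)),\qquad \mu\in L^2(0,T;V),\\
\vu\in L^2(0,T;H^d),\qquad p\in L^2(0,T;W^{1,3/2}_0(\Omega)),
\end{gathered}
\end{equation}
such that \eqref{mu} and \eqref{darcy} hold almost everywhere and, for a.e.~$t$,
\begin{align}
\label{weak1}&\langle\fhi_t,\psi\rangle+(\nabla\mu,\nabla\psi)=\io(R-\vu\cdot\nabla\fhi)\psi&&\text{for all }\psi\in V\cap L^\infty(\Omega),\\
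\label{weak2}&(\vu,\nabla\chi)=-(S,\chi)&&\text{for all }\chi\in V_0.
\end{align}
Here $H^d$ stands for $L^2(\Omega)^d$.

To state the energy inequality we split the velocity. Let $P$ be the orthogonal projection of $L^2(\Omega)^d$ onto $(\nabla V_0)^\perp$. As in \cite{Sch}, solve $\Delta\zeta=S$ with $\zeta\in V_0$, and put $\vb=\nabla\zeta$. By elliptic regularity, $P$ extends boundedly to $L^{3/2}(\Omega)^d$ and $\|\vb\|_{C(\overline\Omega)}\le c\|S\|_4\le c$. Darcy's law with $p|_\Gamma=0$ and \eqref{weak2} amount to
\begin{equation}\label{split}
\vu=\vw+\vb+P(\pi(\fhi)\nabla\fhi),\qquad\text{where}\quad \nu:=-\Delta\fhi+\xi,\quad \vw:=P(\nu\nabla\fhi).
\end{equation}
Throughout the paper we write
\begin{equation}\label{nota}
X=\|\nabla\fhi\|,\qquad A=\|\nabla\nu\|,\qquad B=\|\vw\|,\qquad D=A^2+B^2,\qquad \ell=\nu_\Omega=\xi_\Omega ,
\end{equation}
and $\calE(\fhi)=\frac12X^2+\io F(\fhi)$. Formally testing \eqref{phase} by $\nu$ leads to the following notion.

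\begin{defi}
A weak solution is an {\sl energy solution} if there is $E:[0,T]\to[0,\infty)$, with $E(t)=\calE(\fhi(t))$ for $t=0$ and for a.e.~$t$, such that for all $s\le t$
\begin{equation}\label{EI}
E(t)-E(s)+\int_s^tD\le\int_s^t\Big[(R-\vb\cdot\nabla\fhi,\nu)-(\nabla\pi(\fhi),\nabla\nu)-(\pi(\fhi)\nabla\fhi,\vw)\Big].
\end{equation}
\end{defi}

\begin{teor}\label{teo:main}
Assume \eqref{hpF}-\eqref{hp0}. Then, for every $T>0$, system \eqref{phase}-\eqref{bound} has an energy solution on $[0,T]$, and $\max_{[0,T]}|\fhi_\Omega|<1$. In particular, this holds for the model \eqref{model} with the Flory-Huggins or the double obstacle potential.
\end{teor}

Taking \eqref{model} and $F(r)=-\ln(1-r^2)$ gives back \cite[Theorem~2.1]{Sch}. The core of the proof is the following property of all energy solutions.

\begin{teor}\label{teo:apriori}
Assume \eqref{hpF}-\eqref{hp0} and let $T_*<\infty$. Let $(\fhi,\xi,\mu,p,\vu)$ and $E$ be defined on $[0,T_*)$ and form an energy solution on $[0,t]$ for every $t<T_*$. Then
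\begin{gather}
\label{ap1}\sup_{[0,T_*)}E+\int_0^{T_*}D<\infty,\\
\label{ap2}\sup_{[0,T_*)}|\fhi_\Omega|<1.
\end{gather}
\end{teor}

\section{Energy estimate}\label{sec:energy}

In this section and the next we fix a solution as in Theorem~\ref{teo:apriori}. The system and the assumptions are invariant under the change of sign of $(\fhi,\xi,\mu)$, with $F,\pi,R,S$ reflected accordingly. It is thus enough to study the pure state $+1$, and we set
\[
v=1-\fhi\in[0,2],\qquad m=\io v,\qquad \Sigma=\io v+\iga v.
\]
Relations without a time argument are meant for a.e.~$t$.

Although $E$ may jump downwards, differential inequalities for it can be integrated as usual. Indeed, suppose that $y(t)-y(s)\le\int_s^th$ for all $s\le t$, with $h$ locally integrable. Then $y$ is the sum of a nonincreasing and a locally absolutely continuous function, so $y'$ exists a.e.\ and one may take $h=y'$. If $\Phi$ is nondecreasing and Lipschitz, $\Phi(y)$ belongs to the same class.

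\subsection{Preliminary inequalities}

The following elliptic estimates are well known (cf.~\cite{GGW}). We recall the proof because we need the constant $1$ in the first of them.

\begin{lemm}\label{lem:ell}
We have
\begin{equation}\label{ell}
\|\Delta\fhi\|^2\le(\nabla\nu,\nabla\fhi)\le AX,\qquad \|\xi-\ell\|_6+\|\Delta\fhi\|_6\le cA,
\end{equation}
with $c$ depending only on $\Omega$.
\end{lemm}
\begin{proof}
Let $f_\epsi$ be the Yosida approximation of $\partial F$, and let $y_\epsi\in H^2_{\bn}$ solve
\[
-\Delta y_\epsi+f_\epsi(y_\epsi)=\nu+\fhi-y_\epsi .
\]
Testing by $y_\epsi$ and $f_\epsi(y_\epsi)$ bounds $f_\epsi(y_\epsi)$ in $H$ and $y_\epsi$ in $H^2(\Omega)$. By maximal monotonicity and uniqueness for the limit problem, $y_\epsi\rightharpoonup\fhi$ in $H^2(\Omega)$ and $f_\epsi(y_\epsi)\rightharpoonup\xi$ in $H$. Testing by $-\Delta y_\epsi$ and by $(f_\epsi(y_\epsi)-\ell)^5$ gives
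\begin{gather}\label{elleps}
\|\Delta y_\epsi\|^2+(\nabla f_\epsi(y_\epsi),\nabla y_\epsi)=(\nu+\fhi-y_\epsi,-\Delta y_\epsi),\\
\notag \|f_\epsi(y_\epsi)-\ell\|_6\le\|\nu-\ell+\fhi-y_\epsi\|_6 .
\end{gather}
The second term in \eqref{elleps} is nonnegative. Let $\epsi\to0$ and use $\|\nu-\ell\|_6\le cA$ and $\Delta\fhi=\xi-\nu$.
\end{proof}

Since $X^2=(v,\Delta\fhi)\le\|v\|\|\Delta\fhi\|$, the lemma yields
\begin{equation}\label{key}
X^2\le cA\|v\|,\qquad X^3\le\|v\|^2A\le2mA.
\end{equation}
It also shows that, for any $k\in\RR$,
\begin{equation}\label{level}
|\{\xi\ge k\}|\ge|\Omega|/7\quad\Longrightarrow\quad \ell\ge k-cA\ \text{ and }\ \|(\xi-k)^-\|_6\le cA.
\end{equation}
Applying the trace inequality in $W^{1,1}(\Omega)$ to $(v-s)^+$, we get
\begin{equation}\label{trace}
\Sigma\le cs+c\,|\{v>s\}|^{1/2}\|v\|_V\qquad\text{for all }s\ge0.
\end{equation}
If $\ell>0$, choose $r_\ell\in[0,1]$ with $\ell/2\in\partial F(r_\ell)$. On $\{\fhi<r_\ell\}$ we have $\xi\le\ell/2$. Hence \eqref{ell}, and \eqref{trace} with $s=1-r_\ell$, give
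\begin{equation}\label{rell}
\ell\,|\{\fhi<r_\ell\}|^{1/2}\le cA,\qquad \ell\,\Sigma\le c\,\ell(1-r_\ell)+cA\|v\|_V.
\end{equation}

We need two more facts about the transport term. First,
\begin{equation}\label{bflux}
\Big|\io\vb\cdot\nabla\fhi\Big|=\Big|\iga v\,\vb\cdot\bn-\io Sv\Big|\le c\,\Sigma .
\end{equation}
Second, for $\chi\in C_c^\infty(\Omega)$, \eqref{weak2} gives $\io\chi\,\vu\cdot\nabla\fhi=(v\vu,\nabla\chi)+(Sv,\chi)$. By \eqref{split}, $\|v\vu\|\le2B+c\|v\|_V$. Therefore
\begin{equation}\label{inner}
\Big|\ddt\io\fhi\chi-\io R\chi\Big|\le c\big(\sqrt D+\|v\|_V\big)\|\nabla\chi\|.
\end{equation}

\subsection{Proof of the energy bound}

We prove \eqref{ap1}. In \eqref{EI} write $\nu=(\nu-\ell)+\ell$. Since $\|v\|_V\le c(1+A^{1/3})$ by \eqref{key}, Young's inequality gives
\begin{equation}\label{E0}
E'+\tfrac34D\le c+\ell J,\qquad J:=\io(R-\vb\cdot\nabla\fhi).
\end{equation}
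By \eqref{hpR} and \eqref{bflux}, $|J|\le c$ and $J\le c\,\Sigma$.

\medskip\noindent{\bf Step 1: a one-sided estimate.} We claim that there are positive, continuous, nondecreasing functions $\omega_\pm$ on $[0,\infty)$ such that
\begin{equation}\label{osgood}
\int_0^\infty\frac{dy}{\omega_\pm(y)}=\infty,\qquad E'+\tfrac14D\le\omega_\pm(E)\quad\text{whenever }\pm\fhi_\Omega\ge-\tfrac12 .
\end{equation}
By symmetry, consider $\fhi_\Omega\ge-1/2$. Then $|\{\fhi>-3/4\}|\ge|\Omega|/7$, and \eqref{level} gives
\begin{equation}\label{elllow}
\ell\ge-c(1+A).
\end{equation}
So, if $\ell\le0$, \eqref{E0} implies $E'+D/4\le c$. If $\ell>0$, \eqref{E0} and \eqref{rell} imply
\[
E'+\tfrac12D\le c+c_1\ell(1-r_\ell).
\]
When $c_1\ell\le D/4$ we again get $E'+D/4\le c$. Otherwise $A^2\le c\ell$, and \eqref{rell} shows that $\ell\,|\{\fhi<r_\ell\}|\le c$. By convexity,
\[
E\ge|\Omega|F(r_\ell)+\frac\ell2\io(\fhi-r_\ell)\ge|\Omega|F(r_\ell)-c.
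\]
In all cases, then, $E'+D/4\le c\,\omega\big((E+c)/|\Omega|\big)$, where
\[
\omega(y):=1+\sup\{s(1-r):\ r\ge0,\ s\in\partial F(r),\ F(r)\le y\}.
\]

Let us check that $\int^\infty dy/\omega=\infty$. If $F(1)<\infty$, then $\omega\le1+F(1)$. If $F(1)=\infty$, then $F$ maps $[0,1)$ increasingly onto $[0,\infty)$. For $0\le r\le z<1$ and $s\in\partial F(r)$ we have $s(z-r)\le F(z)$ and $s\le f(z)$, so
\[
\omega(F(z))\le1+F(z)+(1-z)f(z).
\]
Suppose that $\int^\infty dy/\omega<\infty$. As $\omega$ is nondecreasing, $y/\omega(y)\to0$. Thus $\omega(F(z))\le2(1-z)f(z)$ for $z$ near $1$. The substitution $y=F(z)$ bounds the integral from below by $\int^1dz/(2(1-z))=\infty$, a contradiction. We obtain \eqref{osgood} by letting $\omega_+(y)$ be the mean of $c\,\omega((\cdot+c)/|\Omega|)$ over $(y,y+1)$.

\medskip\noindent{\bf Step 2: no crossing at high energy.} The sum $\omega_++\omega_-$ need not satisfy the integral condition in \eqref{osgood}. We therefore show that, if $E_*$ is large, there is no interval $[s,t]$ on which
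\begin{equation}\label{cross}
E>E_*,\qquad|\fhi_\Omega|\le\tfrac12,\qquad|\fhi_\Omega(t)-\fhi_\Omega(s)|=1.
\end{equation}
The argument is a variant of {\L}ojasiewicz's finite length argument for gradient flows.

Assume \eqref{cross} and put $a=1+\sqrt D$. By \eqref{elllow} and its symmetric version, $|\ell|\le ca$ on $[s,t]$. Hence $\|\xi\|\le ca$ and $E'\le c-a^2/4$. By Chebyshev's inequality,
\begin{align*}
\io F(\fhi)&=\int_0^1f(r)\,|\{\fhi>r\}|\,dr+\int_{-1}^0|f(r)|\,|\{\fhi<r\}|\,dr\\
&\le c\int_{-1}^1\min\Big\{|f(r)|,\frac{a^2}{|f(r)|}\Big\}\,dr.
\end{align*}
Together with \eqref{key}, this gives
\[
E\le\Psi(a):=c\,a^{2/3}+c\int_{-1}^1\min\Big\{|f(r)|,\frac{a^2}{|f(r)|}\Big\}\,dr.
\]
The function $\Psi$ is an increasing homeomorphism of $[0,\infty)$. Since $\int_0^\infty\min\{k,z^2/k\}z^{-2}dz=2$ for every $k>0$, we have $\int_1^\infty\Psi(z)z^{-2}dz<\infty$. For $E_*$ large, $a$ is large on $[s,t]$, so $E'\le-a^2/8\le-a\Psi^{-1}(E)/8$. Consequently
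\[
\int_s^ta\le8\int_{E_*}^\infty\frac{dy}{\Psi^{-1}(y)}\le8\int_{\Psi^{-1}(E_*)}^\infty\frac{\Psi(z)}{z^2}\,dz,
\]
which tends to $0$ as $E_*\to\infty$. On the other hand, fix $\chi\in C_c^\infty(\Omega)$ with $\|1-\chi\|_1\le|\Omega|/4$. By \eqref{cross} and \eqref{inner},
\[
\frac{|\Omega|}2\le\Big|\io(\fhi(t)-\fhi(s))\chi\Big|\le c\int_s^ta .
\]
So \eqref{cross} is impossible for $E_*$ large. We fix such an $E_*\ge E(0)$.

\medskip\noindent{\bf Step 3: conclusion.} Suppose that $E(t_2)>E_*$, and let $t_1=\sup\{t<t_2:E(t)\le E_*\}$. Since $E$ has no upward jumps, $E(t_1)\le E_*$. By Step~2, one of the conditions $\pm\fhi_\Omega\ge-1/2$ holds on the whole of $(t_1,t_2]$. For the corresponding sign, \eqref{osgood} gives $\int_{E_*}^{E(t_2)}dy/\omega_\pm\le T_*$. Thus $E$ is bounded. Now \eqref{osgood} reads $E'+D/4\le c$, and \eqref{ap1} follows.

\section{Control of the spatial mean}\label{sec:mean}

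We prove \eqref{ap2} by contradiction. By \eqref{weak1} and \eqref{ap1}, $|m'|\le c(1+B)\in L^2(0,T_*)$, so $\fhi_\Omega$ extends continuously to $[0,T_*]$. If \eqref{ap2} fails, then by decreasing $T_*$ and using the symmetry we may assume
\begin{equation}\label{ext}
m>0\ \text{ on }[0,T_*),\qquad m(t)\to0\ \text{ as }t\nearrow T_*.
\end{equation}
Jensen's inequality and \eqref{ap1} force $F(1)<\infty$. From now on we only consider times so close to $T_*$ that $m$ is small.

\subsection{Estimates near a pure state}\label{subsec:near}

Define
\[
Z(s)=F(1)-F((1-s)^+),\qquad W=\io Z(v),\qquad Q=\int_{\{\fhi<0\}}F(\fhi).
\]
The function $Z$ is continuous, concave and nondecreasing, with $Z(0)=0$ and $Z(2)\ge1$. Hence
\begin{equation}\label{W}
m/2\le W\le|\Omega|\,Z(m/|\Omega|)\to0.
\end{equation}
The {\sl excess energy} $e:=E-|\Omega|F(1)$ satisfies
\begin{equation}\label{e}
e=\tfrac12X^2+Q-W.
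\end{equation}

On $\{\fhi>0\}$, a set of measure at least $|\Omega|-m$, we have $\xi\ge0$. On its complement $v\ge1$. By \eqref{level} and convexity,
\begin{equation}\label{neg}
\ell^-+\|\xi^-\|_6\le cA,\qquad Q\le\io\xi^-\le\io\xi^-v\le cA\|v\|.
\end{equation}
Convexity also gives $\xi v\le Z(v)$. Writing $\ell m=(\xi,v)-(\xi-\ell,v)$, and using \eqref{neg} if $\ell<0$, we find
\begin{equation}\label{ellm}
|\ell|\,m\le W+cA\|v\|.
\end{equation}

Next, \eqref{key} and Poincar\'e's inequality give $\|v\|_V^3\le c\|v\|^2(A+m)$, while $\|v\|^5\le m^2\|v\|_6^3\le cm^2\|v\|_V^3$. Combining the two,
\begin{equation}\label{GN}
\|v\|\le c\,m^{2/3}(A+m)^{1/3},\qquad\|v\|_V\le c\,m^{4/9}(A+m)^{5/9}.
\end{equation}
Finally, in \eqref{EI} write $R=R^+-R^-$, where $R^+\le c_0v$ and $R^-\le c$. By \eqref{bflux},
\begin{equation}\label{E1}
e'+D\le c\sqrt D\,\|v\|_V+c\,|\ell|\,\Sigma+c\io\nu^-.
\end{equation}

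\begin{lemm}\label{lem:diss}
Let $\epsi\in(0,1)$. At almost every time at which $m>0$ is small enough, depending on $\epsi$, and $e\ge-W/2$, we have $A>0$ and
\begin{gather}
\label{diss}e'\le-(1-\epsi)D,\\
\label{small}\|v\|_V\le\epsi A,\qquad\|v\|_V\le\epsi\,m^{1/3}A^{4/3},\qquad m\le\epsi\,(mA)^{2/3}.
\end{gather}
\end{lemm}
\begin{proof}
By \eqref{e}, $W\le X^2+2Q$. If $Q=0$, then \eqref{W} and \eqref{GN} give $m\le cm^{8/9}(A+m)^{10/9}$. If $Q>0$, then $1\le\|v\|_\infty\le c\|v\|_{H^2(\Omega)}\le c(A+m)$. In both cases $m\le cA^{10}$ for small $m$. Hence $m/A^k\le cm^{1-k/10}\to0$ for $0<k<10$. By \eqref{GN}, each of the quotients
\[
\frac{\|v\|_V}{A},\qquad\frac{\|v\|_V}{m^{1/3}A^{4/3}},\qquad\frac{m}{(mA)^{2/3}},\qquad\frac{\|v\|\|v\|_V}{mA},\qquad\frac{\|v\|_V}{A^3}
\]
is at most a constant times a positive power of $m/A^k$, with $k=1,7,2,1,11/2$ respectively. So they all tend to $0$ with $m$, which proves \eqref{small}.

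By \eqref{key} and \eqref{neg}, $W\le cA\|v\|$. Thus \eqref{ellm} gives $|\ell|\Sigma\le cA\|v\|\|v\|_V/m=o(A^2)$. Moreover,
\[
\io\nu^-\le\|\Delta\fhi\|_1+\io\xi^-\le c(AX)^{1/2}+cA\|v\|=o(A^2).
\]
The right hand side of \eqref{E1} is therefore $o(D)$.
\end{proof}

\subsection{Approach from below}

\begin{lemm}\label{lem:pos}
Under \eqref{ext}, $e(t)\ge0$ for all $t$ sufficiently close to $T_*$.
\end{lemm}
\begin{proof}
Suppose that $e(t_1)<0$, with $t_1$ close to $T_*$. We distinguish two cases.

\medskip\noindent{\bf Case 1: $f$ is unbounded on $(0,1)$.} For $0<s<1$ put $g(s)=f(1-s)$. This function is nonincreasing, $g(0+)=\infty$, and $Z(s)=\int_0^sg\ge sg(s)$. There are arbitrarily small $s$ such that
\begin{equation}\label{good}
g(s/2)-g(s)\ge Z(s)^{2/9}g(s).
\end{equation}
Otherwise $g(s/2)\le(1+Z(s)^{2/9})g(s)$ for all small $s$. The factor is eventually below $\sqrt2$, so $g(s)\le cs^{-1/2}$ and $Z(s)\le cs^{1/2}$. But then $\prod_k(1+Z(2^{-k})^{2/9})$ converges and $g$ is bounded, which is false.

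Let $s$ be small and satisfy \eqref{good}, and put $h=|\Omega|Z(s)/8$. We claim that
\begin{equation}\label{barrier}
e'\le c_2h\qquad\text{a.e.\ on }\{t>t_1:\ e(t)\ge-h\},
\end{equation}
with $c_2$ independent of $s$ and $t_1$. If $e\ge-W/2$, this follows from Lemma~\ref{lem:diss}. Otherwise $W<2h\le|\Omega|Z(s/2)/2$, so that
\[
m\le cZ(s),\qquad|\{v<s/2\}|\ge|\Omega|/2.
\]
On the last set $\xi\ge g(s/2)$. By \eqref{level} and \eqref{ell},
\[
\|(\xi-g(s/2))^-\|+\|(\nu-g(s/2))^-\|\le cA.
\]
Since $\xi\le g(s)$ on $\{v>s\}$, this and \eqref{good} imply
\begin{equation}\label{gap}
g(s)\,|\{v>s\}|^{1/2}\le cZ(s)^{-2/9}A,\qquad\io\nu^-\le\frac{cA^2}{g(s/2)}.
\end{equation}
We deduce that
\[
|\ell|\,\Sigma\le cZ(s)+cZ(s)^{-2/9}A\|v\|_V.
\]
Indeed, for $\ell\le0$ this follows from \eqref{neg}, and for $0<\ell\le2g(s)$ from \eqref{trace} and \eqref{gap}. For $\ell>2g(s)$ we have $r_\ell\ge1-s$, hence $\ell(1-r_\ell)\le2(F(1)-F(r_\ell))\le2Z(s)$, and \eqref{rell} applies.

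Inserting these bounds and \eqref{GN} in \eqref{E1}, we obtain
\[
e'+D\le cZ(s)+c\Big(\frac{m^2}{Z(s)}\Big)^{2/9}(D+m^2)^{7/9}+\frac{cD}{g(s/2)}.
\]
For small $s$ the last term is at most $D/2$. Young's inequality and $m\le cZ(s)$ now give \eqref{barrier}.

We may assume $c_2(T_*-t_1)\le1/2$. Choose $s$ so that also $h<-e(t_1)$. The function $\max\{e,-h\}$ equals $-h$ at $t_1$ and has derivative at most $c_2h$. Hence $e\le-h/2$ on $(t_1,T_*)$. This contradicts $e\ge-W\to0$.

\medskip\noindent{\bf Case 2: $L:=\sup_{(0,1)}f<\infty$.} Now $L\in\partial F(1)$, so \eqref{hpR2} holds with $\sigma=1$, and $W\le Lm$. By Lemma~\ref{lem:diss}, $(e^+)'\le0$. Thus $e\le0$ on $(t_1,T_*)$, and \eqref{e} yields
\begin{equation}\label{Xm}
\|v\|_V^2\le cm\le c\|v\|.
\end{equation}
We have $\xi\le L$ on $\{\fhi<1\}$ and $\nabla\fhi=0$ a.e.\ on $\{\fhi=1\}$. By \eqref{split}, \eqref{ell} and \eqref{neg},
\[
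\|\vu-\vb\|\le\|\mu\nabla\fhi\|\le c(1+A)\|\nabla v\|_3.
\]
Put $N=\|v\|_{H^2(\Omega)}/\|v\|\ge1$. Interpolation gives $\|v\|_V^2\le cN\|v\|^2$ and $\|\nabla v\|_3^2\le cN\|v\|\|v\|_V$. From $\|v\|^5\le cm^2\|v\|_V^3$ we then get $\|v\|\le cmN^{3/4}$ and $\|v\|_V\le cmN^{5/4}$. Using \eqref{Xm},
\[
\|\nabla v\|_3^2\|v\|_6\le cN\|v\|^2,\qquad\|\nabla v\|_3X\le c(N\|v\|)^{1/2}m^{3/4}\le cmN.
\]

Take $\psi=v$ in \eqref{weak1}. The chain rule applies because, locally in time, $v\in L^2(H^2_{\bn})\cap H^1((H^2_{\bn})')$. By \eqref{ell} and \eqref{hpR2},
\[
\frac12\ddt\|v\|^2+\|\Delta v\|^2\le c\|v\|_V^2+c_0\rho_1m+c(1+A)\|\nabla v\|_3^2\|v\|_6.
\]
Dividing by $\|v\|^2\ge m^2/|\Omega|$ and using elliptic regularity, we get, for some $c_3>0$,
\[
\ddt\ln\|v\|\le-c_3N^2+c(1+A)N+c_0\frac{|\Omega|\rho_1}{m}.
\]
Similarly, $\psi=1$ gives
\[
\ddt\ln m\ge\frac{|\Omega|\rho_1}{m}-cN^{5/4}-c(1+A)N.
\]
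By Young's inequality,
\[
\ddt\ln\frac{\|v\|}{m^{c_0+2}}\le c(1+A^2)\in L^1(t_1,T_*).
\]
Since $\|v\|\ge|\Omega|^{-1/2}m$, it follows that $m$ is bounded away from zero, contrary to \eqref{ext}.
\end{proof}

\subsection{Approach from above}\label{subsec:above}

We need to control $Q$, the energy stored near the opposite pure state. The next lemma serves this purpose. It can be skipped if $F(-1)<\infty$, as for \eqref{log}, since then $Q\le F(-1)m$.

\begin{lemm}\label{lem:cover}
If $U\subset\Omega$ has sufficiently small measure and $0\le\psi\in V$, then
\[
\int_U\psi\le c\,\|1_U\|_{V_0'}\|\nabla\psi\|+c\,|U|^{1/2}\|\psi\|_{L^2(\Omega\setminus U)}.
\]
\end{lemm}
\begin{proof}
Let $\Omega(x,r)=\{y\in\Omega:|y-x|<r\}$. As $\Gamma$ is smooth, there is $r_0>0$ such that, for $x\in\Omega$ and $r\le r_0$, this set is star-shaped with respect to a ball of radius $r/8$. So it supports the $L^1$ Poincar\'e inequality with constant $cr$. Moreover, for a fixed $\theta>0$, the points at distance at least $\theta r$ from its complement fill at least $3/4$ of its measure.

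For a.e.~$x\in U$, the proportion of $\Omega(x,r)$ occupied by $U$ tends to $1$ as $r\to0$. It is less than $1/2$ at $r=r_0$, and hence equals $1/2$ for some $r$. By Besicovitch's covering theorem, almost all of $U$ is covered by countably many such sets $\Omega_i=\Omega(x_i,r_i)$ with bounded overlap. In particular $\sum|\Omega_i|\le c|U|$. Poincar\'e's inequality gives
\[
\int_{\Omega_i}\psi\le cr_i\int_{\Omega_i}|\nabla\psi|+2\int_{\Omega_i\setminus U}\psi .
\]
Summing, and setting $K=\sum r_i^{d+2}<\infty$, we obtain
\[
\int_U\psi\le cK^{1/2}\|\nabla\psi\|+c|U|^{1/2}\|\psi\|_{L^2(\Omega\setminus U)}.
\]
The function $\chi=\sum r_i\dist(\cdot,\RR^d\setminus\Omega_i)$ belongs to $V_0$ and satisfies $\|\nabla\chi\|^2\le cK$ and $\int_U\chi\ge\sum\theta r_i^2|\Omega_i|/4\ge K/c$. Therefore $K^{1/2}\le c\|1_U\|_{V_0'}$.
\end{proof}

Let $U=\{\fhi\le0\}$ and $n=\|v\|_{V_0'}$. The $V_0'$ norm of a nonnegative function can be computed with nonnegative test functions. Since $1_U\le v$, we have $|U|\le m$ and $\|1_U\|_{V_0'}\le n$. Also, $\xi^-\le\nu^-+|\Delta\fhi|$ in $\Omega$, and $\nu^-\le|\Delta\fhi|$ outside $U$. Lemma~\ref{lem:cover} with $\psi=\nu^-$, \eqref{ell} and \eqref{key} give
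\[
\int_U\xi^-\le cAn+cm^{1/2}\|\Delta\fhi\|\le cAn+c(mA)^{2/3}.
\]
For $\delta\in(0,1)$, convexity gives $F(\fhi)\le F(-1+\delta)+\delta\xi^-$ on $U$. Hence
\begin{equation}\label{Q}
Q\le F(-1+\delta)\,m+c\,\delta\big(An+(mA)^{2/3}\big).
\end{equation}

Fix a small $\epsi>0$; the constants $c$ below do not depend on it. By Lemma~\ref{lem:pos}, $e\ge0$ near $T_*$, so Lemma~\ref{lem:diss} applies at almost all these times. Integrate \eqref{diss} from $t$ to $T_*$, and bound $e(t)\le X^2/2+Q$ by means of \eqref{key}, \eqref{Q} and \eqref{small}. Choosing first $\delta$ small and then $t_0$ close to $T_*$, we obtain
\begin{equation}\label{tail}
\int_t^{T_*}D\le\Big(\frac12+\epsi\Big)\big(2m(t)A(t)\big)^{2/3}+\epsi A(t)n(t)\qquad\text{for a.e.\ }t\in(t_0,T_*).
\end{equation}

We now estimate $m$ and $n$ in terms of the future dissipation, increasing $t_0$ if necessary. By \eqref{weak1}, \eqref{split}, $R\le c_0v$ and the boundedness of $X$, followed by \eqref{key} and \eqref{small},
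\[
-m'\le BX+c\|v\|_V\le(B+\epsi A)(2mA)^{1/3}.
\]
For $0\le\chi\in C^\infty_c(\Omega)$, \eqref{inner}, $R\le c_0v$ and \eqref{small} give $-\ddt\io v\chi\le c\sqrt D\|\nabla\chi\|$. Since $v\to0$ in $L^1(\Omega)$ as $t\nearrow T_*$, it follows that
\begin{equation}\label{mn}
(2m(t))^{2/3}\le\frac43\int_t^{T_*}(B+\epsi A)A^{1/3},\qquad n(t)\le c\int_t^{T_*}\sqrt D.
\end{equation}
Translate time so that $t_0=0$, and extend $A$ and $B$ by zero beyond $T_*$. Then \eqref{tail} and \eqref{mn} give, for a.e.~$t>0$,
\begin{equation}\label{reverse}
\int_t^\infty D\le\Big(\frac23+c\epsi\Big)A(t)^{2/3}\int_t^\infty(B+\epsi A)A^{1/3}+c\epsi A(t)\int_t^\infty\sqrt D .
\end{equation}

Let $[\,\cdot\,]_q$ denote the norm of $L^q((0,\infty);t^2dt)$. For $y_1,y_2\ge0$ and $q>3/2$ we have the Hardy inequality
\begin{align*}
\int_0^\infty t\,y_1(t)\int_t^\infty y_2(s)\,ds\,dt&=\int_0^1\theta\int_0^\infty y_1(\theta s)y_2(s)s^2\,ds\,d\theta\\
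&\le[y_1]_q[y_2]_{q'}\int_0^1\theta^{1-3/q}d\theta=\frac q{2q-3}[y_1]_q[y_2]_{q'} .
\end{align*}
Multiply \eqref{reverse} by $t$, integrate, and use this inequality with $q=3$ and $q=2$. Set $I=[A]_2^2+[B]_2^2$, which is finite by \eqref{ap1}. By H\"older's inequality,
\[
\frac I2\le\Big(\frac23+c\epsi\Big)[A]_2[B+\epsi A]_2+c\epsi I\le\Big(\frac13+c\epsi\Big)I.
\]
For small $\epsi$ this forces $I=0$, whereas $A>0$ a.e.\ near $T_*$ by Lemma~\ref{lem:diss}. So \eqref{ext} is impossible, and Theorem~\ref{teo:apriori} is proved.

\section{Approximation}\label{sec:appro}

It remains to construct solutions. Thanks to Theorem~\ref{teo:apriori}, a local result is enough.

\begin{prop}\label{prop:loc}
For every integer $j\ge1$ there is $\tau_j>0$ with the following property. If $\calE(\fhi_0)\le j$ and $|(\fhi_0)_\Omega|\le1-1/j$, then for every $t_0\ge0$ there is an energy solution on $[t_0,t_0+\tau_j]$ with $\fhi(t_0)=\fhi_0$.
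\end{prop}

\subsection{Local a priori estimates}

No constant below depends on $t_0$, and we take $t_0=0$. Extend $R$ and $S$ continuously to $r\in\RR$, constant in $r$ on each side of $[-1,1]$. Extend $\pi$ to a compactly supported $C^1$ function. Let $F_\epsi$ be the Moreau-Yosida regularization of $F$, so that $f_\epsi=F_\epsi'$ is Lipschitz and $0\le F_\epsi\nearrow F$ (see \cite{Br}). Let $\calE_\epsi$ be the corresponding energy. Denote by $\Pi_k$ the projection onto the span $V_k$ of the first $k$ Neumann eigenfunctions.

We look for $\fhi(t)\in V_k$, with $\fhi(0)=\Pi_k\fhi_0$, satisfying \eqref{weak1} for $\psi\in V_k$. Here $\xi=\Pi_kf_\epsi(\fhi)$, $\mu=\nu+\pi(\fhi)$, and $\nu,\vw,\vu$ are given by \eqref{split}. This system of ordinary differential equations has a local solution by Carath\'eodory's theorem. The choice $\psi=\nu$ gives \eqref{EI}, with equality, for $E=\calE_\epsi(\fhi)$. For $k$ large, depending on $\epsi$, we have $E(0)\le j+1$.

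Consider the maximal initial interval on which
\begin{equation}\label{stop}
E\le j+2,\qquad|\fhi_\Omega|\le1-\frac1{2j}.
\end{equation}
Evaluating the tangent line of $F_\epsi$ at $r$ at the points $\fhi_\Omega\pm1/(4j)$, we get the standard inequality (cf.~\cite{MZ})
\[
\frac1{4j}|f_\epsi(r)|\le f_\epsi(r)(r-\fhi_\Omega)+c_j .
\]
Since $X^2+(f_\epsi(\fhi),\fhi-\fhi_\Omega)=(\nu,\fhi-\fhi_\Omega)\le cAX$, this yields $|\ell|\le c_j(1+A)$. Then \eqref{EI}, and \eqref{weak1} with $\psi=1$, give
\[
E'+\tfrac12D\le c_j,\qquad|(\fhi_\Omega)'|\le c_j(1+\sqrt D).
\]
Hence the solution exists, and \eqref{stop} holds, on an interval $[0,\tau]$ with $\tau=\tau_j$ independent of $k$ and $\epsi$.

Testing the definition of $\nu$ by $-\Delta\fhi$ gives $\|\Delta\fhi\|^2\le AX$. Thus $\fhi$ is bounded in $L^\infty(0,\tau;V)\cap L^4(0,\tau;H^2_{\bn})$, $\nu$ and $\mu$ in $L^2(0,\tau;V)$, and $\vw$ and $\vu$ in $L^2(\Omega\times(0,\tau))^d$. As the $\Pi_k$ are uniformly bounded on $H^2_{\bn}\subset L^\infty(\Omega)$, $\fhi_t$ is bounded in $L^2(0,\tau;(H^2_{\bn})')$. All bounds are uniform in $k$ and $\epsi$.

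\subsection{Passage to the limit}

We let first $k\to\infty$ and then $\epsi\to0$, along subsequences. In both limits the above quantities converge weakly. By the Aubin-Lions lemma \cite{Si}, $\fhi$ converges strongly in $C([0,\tau];H)\cap L^2(0,\tau;V)$. So $R$, $\vb$, $\vb\cdot\nabla\fhi$, $\nabla\pi(\fhi)$ and $\pi(\fhi)\nabla\fhi$ converge strongly in $L^2(\Omega\times(0,\tau))$. The product $\vu\cdot\nabla\fhi$ converges weakly in $L^1(\Omega\times(0,\tau))$, and $\nu\nabla\fhi$ weakly in $L^2(0,\tau;L^{3/2}(\Omega)^d)$. This suffices to pass to the limit in \eqref{weak1} and \eqref{split}.

The functions $E(t)-c_jt$ are bounded and nonincreasing, so by Helly's theorem they converge at every $t$. By weak lower semicontinuity, \eqref{EI} is preserved for all $s\le t$.

It remains to identify $\xi$ and $E$. In the first limit, $\xi=f_\epsi(\fhi)$ and $E=\calE_\epsi(\fhi)$ a.e., because $f_\epsi$ is Lipschitz. Call this solution $\fhi_\epsi$. In the second limit $f_\epsi(\fhi_\epsi)\rightharpoonup\xi$ in $L^2(0,\tau;H)$, and maximal monotonicity gives $\xi\in\partial F(\fhi)$ a.e. Moreover,
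\[
\io F(\fhi)\le\liminf_{\epsi\to0}\io F_\epsi(\fhi_\epsi),\qquad\io F_\epsi(\fhi_\epsi)\le\io F(\fhi)+\|f_\epsi(\fhi_\epsi)\|\|\fhi_\epsi-\fhi\|,
\]
and the last term tends to $0$ in $L^2(0,\tau)$. Hence $E=\calE(\fhi)$ a.e. By monotone convergence, $E(0)=\calE(\fhi_0)$.

Lemma~\ref{lem:ell} and elliptic regularity give the $L^6$ and $W^{2,6}$ bounds in \eqref{rego}. The pressure is recovered from \eqref{split}, and its regularity follows from $\nabla p=\mu\nabla\fhi-\vu$. That of $\fhi_t$ follows from the equation, since $\vu\cdot\nabla\fhi\in L^2(0,\tau;L^1(\Omega))$. This proves Proposition~\ref{prop:loc}.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Start from $t_0=0$. Given $t_i$, apply Proposition~\ref{prop:loc} to $\fhi(t_i)$ with the least admissible integer $j=j_i$. Choose $t_{i+1}\in(t_i+\tau_{j_i}/2,t_i+\tau_{j_i})$ with $E(t_{i+1})=\calE(\fhi(t_{i+1}))$. The pieces join to an energy solution on $[0,t_{i+1}]$. By Theorem~\ref{teo:apriori}, $|\fhi_\Omega(t_{i+1})|<1$, so the construction continues.

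If $t_i\nearrow T_*<\infty$, Theorem~\ref{teo:apriori} shows that the $j_i$ are bounded. Then $t_{i+1}-t_i$ is bounded away from zero, a contradiction. Hence $t_i>T$ after finitely many steps. The bound on the mean is \eqref{ap2}.
\end{proof}

\subsection{Further remarks}

\noindent{\bf The source.} If $R=R(r)$ is Lipschitz, then \eqref{hpR}-\eqref{hpR2} are equivalent to
\[
R(1)\le0\le R(-1),
\]
as one sees by taking $\rho_\sigma=|R(\sigma)|$. This condition is also necessary for Theorem~\ref{teo:apriori}. For example, if $R(1)>0$, the spatially constant solutions given by $\fhi'=R(\fhi)$ and starting near $1$ reach $1$ in finite time.

\medskip\noindent{\bf The initial datum.} In the main example, the restriction on the mean in \eqref{hp0} cannot be removed.

\begin{prop}
For the model \eqref{model} with the potential \eqref{log}, there is no energy solution with $\fhi_0\equiv1$ or $\fhi_0\equiv-1$, on any time interval.
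\end{prop}
\begin{proof}
By symmetry let $\fhi_0\equiv1$, and consider small times. Since $\partial F(1)=\emptyset$, we have $m>0$ a.e. The estimates of Subsection~\ref{subsec:near} only use that $m$ is positive and small. As $e(0)=0$, Lemma~\ref{lem:diss} gives $e\le0$, and therefore $\|v\|_V^2\le cW\le cm^{9/10}$.

Because $|R|\le cv$, inequality \eqref{E1} holds without its last term. By \eqref{ellm}, \eqref{GN} and Young's inequality,
\[
e'+\tfrac34D\le cm^2+cm^{31/90}(A+m)^{5/9}\le\tfrac14D+cm^{2/5}.
\]
Set $y(t)=\max_{[0,t]}\|v\|$. Since $e\ge-W$, we get $\int_0^tA^2\le cy(t)^{2/5}$.

For \eqref{log} we have $f^2\le cf'$, so Fatou's lemma in \eqref{elleps} gives $\|\xi\nabla\fhi\|^2\le cAX$. Thus $\|\vu\|\le c(1+A^{1/2})+cA\|\nabla v\|_3$. Testing \eqref{weak1} by $v$ and interpolating,
\[
\frac12\ddt\|v\|^2+\|\Delta v\|^2\le c\|v\|_V^2+c(1+A^{1/2})\|v\|^{3/4}\|v\|_{H^2(\Omega)}^{5/4}+cA\|v\|_V^2\|v\|_{H^2(\Omega)} .
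\]
By Young's inequality, $\ddt\|v\|^2\le c\|v\|^2+cA^2\|v\|^{9/5}$. Hence $y^2\le cty^2+cy^{11/5}$. This is impossible for small $t>0$, since $0<y(t)\to0$.
\end{proof}

\noindent{\bf The coefficients.} As in \cite{Sch}, we have set the physical constants equal to $1$. Their values matter only in Subsection~\ref{subsec:above}. If \eqref{darcy} is replaced by $\vu=\kappa(-\nabla p+\mu\nabla\fhi)$, then $D=A^2+\kappa B^2$ and the final constant $1/3$ becomes $\sqrt\kappa/3$. The same proof therefore applies for $0<\kappa<9/4$. We do not know whether, in three dimensions, a phase can be expelled in finite time when $\kappa$ is large.

\end{document}
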